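# Branch mixing halves the multifractal exponents of the local density of states in dirty superconducting films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of the local density of states (LDoS) in a weakly disordered superconducting film without assuming a uniform gap. Two diffusion modes make the LDoS multifractal, and only one of them survives in a nonuniform gap. Self-consistency alone removes the other beyond a length $\Lambda$ of order $g$ coherence lengths, where $g$ is the dimensionless conductance. At scales $L\gg\Lambda$ the LDoS variance grows as $(2/\pi g)\ln L$ rather than $(4/\pi g)\ln L$, and all multifractal exponents take half their normal-state values. We calculate $\Lambda$ and obtain the LDoS distribution on both sides of the crossover in the leading-logarithm approximation. In general it is not log-normal.

---

Potential disorder leaves the average spectrum of an $s$-wave superconductor almost unchanged [1], but it makes the LDoS fluctuate from point to point. In a normal film these fluctuations are multifractal. The normalized moments grow with the infrared length $L$ as $L^{-\Delta_q}$, with $\Delta_q=-2q(q-1)/(\pi g)$, and the distribution is log-normal [2–4].

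Stosiek, Evers and Burmistrov [5] extended this picture to the superconducting state. They calculated the LDoS variance to first order in $1/g$, found the normal-state growth $(4/\pi g)\ln L$ well above the gap, and adopted the log-normal distribution. Related results exist for interacting films [6] and for films with spin-orbit coupling [7], and the variance has been compared with tunneling maps [8]. These calculations use the diffusion modes of a spatially uniform state, as does the earlier work [9].

A uniform gap, however, brings an extra conservation law, because the electron-like and hole-like quasiparticle branches do not mix. Gap inhomogeneity is known to relax the imbalance between the branches [10]. It is also known that the self-consistent gap of a disordered film always has mesoscopic fluctuations [11]. This raises the question of whether the uniform-gap exponents describe such a film at large scales.

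In this Letter we show that they do not. We derive the LDoS variance for an arbitrary real gap profile, the asymptotic exponents, the crossover length in a self-consistent film, and the full distribution. The derivations are expansions in $1/g$ within the nonlinear sigma model, and their details are in the Supplemental Material (SM). For the self-consistent film we use the two-step scheme of Refs. [11,12] and estimate its corrections by power counting.

**MODEL.** We consider the Bogoliubov–de Gennes Hamiltonian

$$
H=h\,\tau_3+\Delta(\mathbf r)\,\tau_1 , \tag{1}
$$

where $\tau_j$ are Pauli matrices in Nambu space and $\Delta(\mathbf r)$ is real. The real operator $h$ contains the kinetic energy, the impurity potential and the Hartree potential. The normal state has density of states $\nu$ per spin, diffusion coefficient $D$, mean free path $\ell$ and conductance $g=4\pi\nu D\gg1$. We assume the dirty limit, $\xi_0=\sqrt{D/\Delta}\gg\ell$. The LDoS is

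$$\rho(E,\mathbf r)=-\pi^{-1}\operatorname{Im}\,[E+i\Gamma-H]^{-1}_{11}(\mathbf r,\mathbf r),$$

where the small broadening $\Gamma$ provides the infrared cutoff.

We introduce real fields $\phi$ with a Nambu index, a retarded/advanced index $s=\pm1$ and $N_r\to0$ replicas. Their weight is $\exp[\frac i2\int\phi^Ts(E+i\Gamma s-H)\phi]$. The operator $h$ enters with the metric $K=s\tau_3$, and disorder averaging gives the standard sigma model [13,14],

$$
S=\frac{\pi\nu}{8}\int d^2r\,\operatorname{tr}\Big[D(C^{-1}\nabla C)^2-4is\big(E+i\Gamma s-\Delta(\mathbf r)\tau_1\big)C\Big]. \tag{2}
$$

Here $C=C^T$ and $KCK=C^{-1}$; the usual $Q$ matrix is $CK$. At fixed $C$ the local field $\phi(\mathbf r)$ is Gaussian with covariance $\pi\nu C(\mathbf r)$.

Let $n=e_1\otimes n_0$, where $e_1$ selects the electron component and $n_0=e_R+e_A$ belongs to one replica. This is a null vector, $n^TKn=0$. In a given sample, $n\cdot\phi$ is Gaussian with variance $2\pi\rho$. Comparing the two expressions for $\langle(n\cdot\phi)^{2q}\rangle$ gives [15]

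$$
\langle\rho^q\rangle=\nu^q\big\langle(n^TCn/2)^q\big\rangle . \tag{3}
$$

**THEORY.** We first keep the profile $\Delta(\mathbf r)$ fixed and arbitrary, apart from being smooth on the scale $\ell$. The saddle point of Eq. (2) is described by a complex angle $\theta=\alpha+i\beta$ that solves the Usadel equation

$$
\tfrac D2\nabla^2\theta+i\big[(E+i\Gamma)\sinh\theta-\Delta(\mathbf r)\cosh\theta\big]=0 . \tag{4}
$$

The mean LDoS is $\nu N$, with $N=\cosh\alpha\cos\beta$. Put $\kappa=(E+i\Gamma)\cosh\theta-\Delta(\mathbf r)\sinh\theta$. The fluctuations around the saddle point decouple into four modes (SM A), governed by the operators

$$
\begin{aligned}
\mathcal L_L&=-D\nabla^2-D(\nabla\beta)^2+2\operatorname{Im}\kappa, &\qquad \mathcal L_a&=-D\nabla^2-2i\kappa,\\
\mathcal L_T&=-D\nabla^2+D(\nabla\alpha)^2+2\operatorname{Im}\kappa, & \mathcal L_b&=\mathcal L_a+D(\nabla\theta)^2 .
\end{aligned}\tag{5}
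$$

The modes $L$ and $T$ are the heat and charge-imbalance modes of the kinetic theory [16]. With $\Pi_j=\mathcal L_j^{-1}(\mathbf r,\mathbf r)/(\pi\nu)$, the variance to first order in $1/g$ is

$$
\langle\delta\rho^2\rangle/\nu^2=\cosh^2\!\alpha\;\Pi_L+\cos^2\!\beta\;\Pi_T+\operatorname{Re}\big(\sinh^2\!\theta\;\Pi_a\big). \tag{6}
$$

For constant $\theta$ we have $\Pi_L=\Pi_T$. Setting $X_E=\cosh\theta$ gives $\cosh^2\alpha+\cos^2\beta=1+|X_E|^2$, and Eq. (6) reduces to the variance formula of Ref. [5].

For a general profile the two modes obey the exact identities

$$
\mathcal L_L\cos\beta=2\Gamma\cosh\alpha,\qquad \mathcal L_T=\mathcal L_L+D|\nabla\theta|^2 . \tag{7}
$$

The first follows from Eq. (4), as shown in SM A, and the second can be read off Eq. (5). For $w=\psi\cos\beta$, integration by parts then gives

$$
\begin{aligned}
\int w\,\mathcal L_Lw&=\int\big[D\cos^2\!\beta\,(\nabla\psi)^2+2\Gamma N\psi^2\big],\\
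\int w\,\mathcal L_Tw&=\int w\,\mathcal L_Lw+\int D\cos^2\!\beta\,|\nabla\theta|^2\psi^2 .
\end{aligned}\tag{8}
$$

Thus the heat mode is massless at $\Gamma=0$ for every profile. The charge mode feels an additional non-negative potential. This potential vanishes identically only for constant $\theta$, which by Eq. (4) requires a constant gap.

Now let the profile be random, statistically homogeneous and isotropic, with a finite correlation length. Let $E$ lie inside the continuum, in the sense that $\cos\beta$ stays away from zero and the modes $a,b$ are massive. The additional potential has a positive mean, so $\Pi_T$ remains finite as $\Gamma\to0$.

The nonlinear theory of the surviving mode is a single orthogonal-class sigma model with local conductance $2g\cos^2\beta(\mathbf r)$. The ratio $\rho/(\nu N)$ is its usual LDoS operator (SM B). The asymptotic exponents are therefore

$$
\Delta_q=-\frac{2q(q-1)}{\pi G},\qquad \frac{2g}{\overline{\cos^{-2}\beta}}\le G\le 2g\,\overline{\cos^2\beta}. \tag{9}
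$$

Here $G$ is the effective-medium conductance of the field $2g\cos^2\beta(\mathbf r)$, and the bar denotes the spatial average. The inequalities are the usual harmonic-mean and arithmetic-mean bounds. For weak inhomogeneity $G\to2g$, whereas a strictly uniform gap has two independent modes, each with conductance $g$. Hence the limits $L\to\infty$ and $\delta\Delta\to0$ do not commute.

To describe the crossover, we write $\Delta(\mathbf r)=\Delta+\delta\Delta(\mathbf r)$ and denote the Fourier transform of $\langle\delta\Delta\,\delta\Delta\rangle$ by $f(k)$. For $E>\Delta$ we define

$$
\zeta=\sqrt{E^2-\Delta^2},\qquad L_\zeta=\sqrt{D/2\zeta},\qquad L=\sqrt{D\zeta/2\Gamma E}\gg L_\zeta .
$$

Linearizing Eq. (4) around $\cosh\theta_0=E/\zeta$ gives $\delta\theta_k=-2i(E/\zeta)\,\delta\Delta_k/(Dk^2-2i\zeta)$. By Eq. (8), the charge mode acquires the mass

$$
\frac1{\Lambda^2}=\overline{|\nabla\theta|^2}=\frac{4E^2}{\zeta^2}\int\frac{d^2k}{(2\pi)^2}\,\frac{k^2f(k)}{D^2k^4+4\zeta^2}. \tag{10}
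$$

This expansion holds for $\Lambda\gg L_\zeta$. An operator $D(-\nabla^2+m)$ has $\Pi=(\pi g)^{-1}\ln(1/m\ell^2)$. The modes $L$, $T$ and $a$ have $m=L^{-2}$, $m=\Lambda_L^{-2}\equiv L^{-2}+\Lambda^{-2}$ and $m=-iL_\zeta^{-2}$, respectively. Equation (6) becomes

$$
\frac{\langle\delta\rho^2\rangle}{\langle\rho\rangle^2}=\frac4{\pi g}\ln\frac{L_\zeta}{\ell}+\frac2{\pi g}\left[\ln\frac L{L_\zeta}+\frac{\zeta^2}{E^2}\ln\frac{\Lambda_L}{L_\zeta}\right]. \tag{11}
$$

The coefficient of $\ln L$ is $(4/\pi g)(1-\Delta^2/2E^2)$ for $L\ll\Lambda$. For $L\gg\Lambda$ it is $2/\pi g$, independently of energy.

In the self-consistent film $f(k)$ contains no free parameter. We take zero temperature and a weak attraction, $\lambda=U\nu\ll1$. We also assume $g\gg\ln^2(\xi_0/\ell)$, so that interaction corrections to $g$ and $\Delta$ are small. Then (SM C)

$$
\Lambda=g\,\xi_0\,\frac{\zeta}{E\sqrt J},\qquad J=\frac4{\pi^2}\int_0^\infty\frac{y\,I(y)\,dy}{\mathcal K^2(y)\,(y^2+\zeta^2/\Delta^2)}, \tag{12}
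$$

with

$$
\mathcal K(y)=\frac{\pi/2-\sqrt{1-y^2}\arccos y}{y},\qquad I(y)=\int_0^1\!dz\int_0^\infty\!dt\,K_0^2(t)\,e^{-2yz(1-z)t}. \tag{13}
$$

Here $K_0$ is the modified Bessel function, and $\mathcal K$ is continued analytically to $y>1$. With logarithmic accuracy, $J\simeq\ln(\Delta/\zeta)$ for $\zeta\ll\Delta$, and $J\simeq(2\Delta/3\pi\zeta)\ln(\zeta/\Delta)$ for $\zeta\gg\Delta$.

The length $\Lambda$ grows only linearly with $g$, while the localization length is exponential in $g$. At large $g$, nearly the whole logarithmic range of metallic scales therefore lies beyond $\Lambda$. There the exponents are

$$
\Delta_q=-\frac{q(q-1)}{\pi g}, \tag{14}
$$

which is half the normal-state value.

We next sum the leading logarithms to all orders (SM D). Fluctuations on scales below $L_\zeta$ are common to both branches. Between $L_\zeta$ and $\Lambda$ the branches fluctuate independently, and beyond $\Lambda$ they are locked together. Such locking is familiar from two-valley conductors [17]. The result is the equality in distribution

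$$
\frac{\rho}{\langle\rho\rangle}\overset{d}{=}W_1\,\big(u^2W_++v^2W_-\big)\,W_3,\qquad u^2,v^2=\tfrac12\Big(1\pm\frac\zeta E\Big). \tag{15}
$$

The four factors are independent and log-normal, with $\langle W^q\rangle=e^{q(q-1)S}$. The parameter $S$ equals $S_1$ for $W_1$, $S_2$ for $W_\pm$, and $S_3$ for $W_3$:

$$
S_1=\ln\frac{g}{g(L_\zeta)},\qquad S_2=\ln\frac{g(L_\zeta)}{g(\Lambda)},\qquad S_3=\ln\frac{2g(\Lambda)}{G(L)}. \tag{16}
$$

The running conductances $g(R)=g-\frac2\pi\ln(R/\ell)$ and $G(L)=2g(\Lambda)-\frac2\pi\ln(L/\Lambda)$ must remain large. For $L<\Lambda$, which includes the uniform gap, one replaces $\Lambda$ by $L$, so that $S_3=0$.

The integer moments are

$$
\frac{\langle\rho^q\rangle}{\langle\rho\rangle^q}=e^{q(q-1)\Sigma}\sum_{k=0}^q\binom qk u^{2k}v^{2(q-k)}e^{-2k(q-k)S_2},\qquad \Sigma=S_1+S_2+S_3 . \tag{17}
$$

The distribution of $x=\ln(\rho/\langle\rho\rangle)$ is

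$$
P(x)=\int\frac{dz}{2\pi\sqrt{S_2(2\Sigma-S_2)}}\exp\left\{-\frac{z^2}{2S_2}-\frac{\big[x+\Sigma-\ln\big(\cosh z+\frac\zeta E\sinh z\big)\big]^2}{2(2\Sigma-S_2)}\right\}. \tag{18}
$$

As a check, Eq. (17) with $q=2$ reproduces Eq. (11) at first order in $1/g$, for both $L\ll\Lambda$ and $L\gg\Lambda$.

Finally, we turn to the coherence peak. Up to logarithms, the condition $\Lambda\gg L_\zeta$ fails at $E-\Delta\sim\Delta g^{-4/3}$. This is the scale on which mesoscopic fluctuations smear the peak, with the depairing parameter $\eta\simeq(\ln g)/3g^2$ [11]. Equation (9) remains applicable in this region. With logarithmic accuracy in $g$ it gives (SM E)

$$
\Delta_q=-\frac{q(q-1)}{\pi g\cos^2\beta},\qquad \frac{E-\Delta}{\Delta}=\frac{\eta^{2/3}}2\,\frac{1-4\sin^2\beta}{|\sin\beta|^{2/3}} . \tag{19}
$$

At the maximum of the mean density of states $\cos^2\beta=3/4$, so $\Delta_2=-8/(3\pi g)$. Toward the gap edge $E_g$ the exponents grow as $1/(E-E_g)$, until the region of the subgap tail [11] is reached.

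**DISCUSSIONS.** Equation (15) changes the conclusions of Ref. [5] in two ways.

First, even for a uniform gap the LDoS is a sum of two multifractal fields, and it is not log-normal. For $m_q=\langle\rho^q\rangle/\langle\rho\rangle^q$, a log-normal law requires $m_3/m_2^3=1$. At large $S_2$, Eq. (17) instead gives $(u^6+v^6)/(u^4+v^4)^3$, which approaches 2 as $E\to\Delta$.

Second, the self-consistent film has a different scaling limit. Take $g\to\infty$ at fixed $E/\Delta>1$ and fixed $Y=(2/\pi g)\ln(L/\ell)$. Then $S_1,S_2\to0$, and

$$
m_q\to(1-Y/2)^{-q(q-1)},\qquad 0\le Y<2 .
$$

A log-normal law is recovered, but it differs from the normal-state law $m_q=(1-Y)^{-q(q-1)}$. At $Y=1$, where a uniform-gap film would reach strong localization, the self-consistent film is still metallic and has $m_2=4$. The usual criterion $G(L)\sim1$ gives the quasiparticle localization length $\Lambda e^{\pi g(\Lambda)}=\xi_N^2/\Lambda$. Here $\xi_N=\ell e^{\pi g/2}$ is the normal-state localization length.

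These results do not conflict with the simulations of Ref. [5]. Those used $\Gamma$ proportional to the inverse sample area, so our $L$ scales as their system size. For their fitted values $g\approx35$ and $\ell\approx6$, the length $g\xi_0$ exceeds their largest size of 192 sites. In that regime $S_2$ is small, and so is the departure from the log-normal form.

The crossover can be isolated by comparing opposite bias voltages. For any gap profile (SM A),

$$
\big\langle[\rho(E)-\rho(-E)]^2\big\rangle=2\nu^2\big[\Pi_L+\Pi_T-\operatorname{Re}(\Pi_a+\Pi_b)\big]\simeq\frac{4\nu^2}{\pi g}\ln\frac{L\Lambda_L}{L_\zeta^2}, \tag{20}
$$

where the last form holds for weak inhomogeneity. The mean free path and the coherence-factor weights drop out. The slope in $\ln L$ falls by a factor of two across $L\sim\Lambda$.

Reaching $L>\Lambda$ through self-consistency alone requires $\Gamma\lesssim\Delta/g^2$ at $E\sim\Delta$, which is beyond the resolution of Ref. [8]. Extrinsic gap inhomogeneity shortens $\Lambda$ according to Eq. (10) and eases this requirement. Our model is the static mean-field model of Ref. [5], so it omits inelastic processes and spin-orbit coupling.

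**SUMMARY.** We have obtained the LDoS variance of a dirty superconducting film for an arbitrary real gap profile, and the LDoS distribution across the branch-mixing crossover. Gap inhomogeneity leaves one massless diffusion mode in place of two. In a self-consistent film this occurs beyond $\Lambda\sim g\xi_0$. Away from the coherence peak it halves the multifractal exponents and doubles the logarithm of the localization length.

---

## Supplemental Material

### A. Gaussian fluctuations

The saddle point is $C_0=e^{\Theta\tau_1}$, where $\Theta=\operatorname{diag}(\theta,\theta^*)$ in retarded/advanced space. The action per retarded replica is $(\pi\nu/4)\int[D(\nabla\theta)^2-4i\kappa]$, and its variation gives Eq. (4).

Write $C=Be^XB$ with $B=e^{\Theta\tau_1/2}$. The constraints become $X^T=X$ and $KXK=-X$, so

$$
X^{RA}=(X^{AR})^T=w_L+\tau_3w_T,\qquad X^{RR}=\tau_1a+i\tau_2b .
$$

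Here $w_L$, $w_T$, $a=a^T$ and $b=-b^T$ are replica matrices. The block $X^{AA}$ has the same form as $X^{RR}$, with independent matrices $a'$ and $b'$.

Let $A=\nabla\Theta\,\tau_1/2$. Then $C^{-1}\nabla C$ is conjugate to

$$
e^{-X/2}Ae^{X/2}+e^{X/2}Ae^{-X/2}+e^{-X/2}(\nabla e^X)e^{-X/2}=2A+\nabla X+\tfrac14[X,[X,A]]+O(X^3).
$$

The quadratic part of $\operatorname{tr}(C^{-1}\nabla C)^2$ is therefore $\operatorname{tr}(\nabla X)^2-\operatorname{tr}[A,X]^2$. The commutator has the blocks

$$
\begin{aligned}
[A,X]^{RA}&=i\nabla\beta\,\tau_1w_L+\nabla\alpha\,\tau_1\tau_3w_T,\\
[A,X]^{AR}&=-i\nabla\beta\,\tau_1w_L^T+\nabla\alpha\,\tau_1\tau_3w_T^T,\\
[A,X]^{RR}&=-\nabla\theta\,\tau_3b .
\end{aligned}
$$

With $|w|^2=\operatorname{tr}ww^T$, and omitting the $AA$ sector, this quadratic part equals

$$
4\big[|\nabla w_L|^2-(\nabla\beta)^2|w_L|^2+|\nabla w_T|^2+(\nabla\alpha)^2|w_T|^2\big]+2\big[|\nabla a|^2+|\nabla b|^2+(\nabla\theta)^2|b|^2\big].
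$$

In the retarded block, $B(E+i\Gamma-\Delta\tau_1)B=\kappa+\mu\tau_1$, where $\mu=(E+i\Gamma)\sinh\theta-\Delta\cosh\theta$. The diagonal blocks of $X^2$ have no $\tau_1$ component. The second term in the bracket of Eq. (2) thus contributes

$$8\operatorname{Im}\kappa\,(|w_L|^2+|w_T|^2)-4i\kappa(|a|^2+|b|^2).$$

Adding the two contributions gives

$$
S^{(2)}=\frac{\pi\nu}2\int\operatorname{tr}\big(w_L^T\mathcal L_Lw_L+w_T^T\mathcal L_Tw_T\big)+\frac{\pi\nu}4\int\operatorname{tr}\big(a\mathcal L_aa+b^T\mathcal L_bb\big), \tag{S1}
$$

plus the term for $a'$ and $b'$ with complex-conjugate operators. Each element of $w_L$ or $w_T$ has the local mean square $\Pi_L$ or $\Pi_T$. Also, $\langle a_{11}^2\rangle=2\Pi_a$, $\langle a_{12}^2\rangle=\Pi_a$ and $\langle b_{12}^2\rangle=\Pi_b$.

To first order, $\delta C=BXB$ has the blocks

$$
\delta C^{RA}=e^{\alpha\tau_1}w_L+e^{i\beta\tau_1}\tau_3w_T,\qquad \delta C^{RR}=\tau_1e^{\theta\tau_1}a+i\tau_2b . \tag{S2}
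$$

Equation (3) then gives

$$
\delta\rho/\nu=w_{L,11}\cosh\alpha+w_{T,11}\cos\beta+\tfrac12\big(a_{11}\sinh\theta+a'_{11}\sinh\theta^*\big).
$$

The mean square of this expression is Eq. (6).

To derive the first identity in Eq. (7), take the imaginary part of Eq. (4), which reads $D\nabla^2\beta=-2\operatorname{Re}\mu$. Then

$$
\mathcal L_L\cos\beta=D\sin\beta\,\nabla^2\beta+2\operatorname{Im}\kappa\cos\beta=2(\operatorname{Im}\kappa\cos\beta-\operatorname{Re}\mu\sin\beta).
$$

The terms containing $E$ and $\Delta$ cancel, and those containing $\Gamma$ add up to $2\Gamma\cosh\alpha$.

By particle-hole symmetry, $\rho(-E)$ is the hole component of the LDoS at energy $E$. It has the same mean and variance as $\rho(E)$. For the covariance, place $n_1=e_1\otimes n_0$ and $n_2=e_2\otimes n_0$ in different replicas. Wick's theorem gives

$$
\langle\rho(E)\rho(-E)\rangle=\tfrac14\nu^2\big\langle(n_1^TCn_1)(n_2^TCn_2)+2(n_1^TCn_2)^2\big\rangle .
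$$

The first product has no connected part at order $1/g$. The off-diagonal Nambu elements of Eq. (S2) then yield

$$
\langle\delta\rho(E)\,\delta\rho(-E)\rangle/\nu^2=\sinh^2\!\alpha\;\Pi_L-\sin^2\!\beta\;\Pi_T+\operatorname{Re}\big(\cosh^2\!\theta\;\Pi_a+\Pi_b\big).
$$

Subtracting this from Eq. (6) and doubling gives Eq. (20).

### B. Nonlinear theory of the heat mode

At $\Gamma=0$ and for any $\Delta(\mathbf r)$, the action (2) is invariant under $C\to TCT^T$. Here $T$ acts trivially in Nambu space and satisfies $TsT^T=s$. The corresponding soft configurations are $C=T(\mathbf r)C_0(\mathbf r)T^T(\mathbf r)$, and they depend on $T$ only through $c=TT^T$.

Let $j$ be the $RA$ block of $\mathcal J=T^{-1}\nabla T$. The diagonal blocks of $\mathcal J$ are antisymmetric and drop out of $\mathcal JC_0+C_0\mathcal J^T$. The $RA$ block of this matrix is $2\cos\beta\,e^{\alpha\tau_1}j$. Since $\operatorname{tr}(c^{-1}\nabla c)^2=8|j|^2$, we find

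$$
\operatorname{tr}(C^{-1}\nabla C)^2=\operatorname{tr}(C_0^{-1}\nabla C_0)^2+2\cos^2\!\beta\,\operatorname{tr}(c^{-1}\nabla c)^2 .
$$

The terms of Eq. (2) containing $E$ and $\Delta$ do not depend on $T$. Moreover, $\operatorname{tr}C=2N\operatorname{tr}c$, because $\operatorname{tr}(sT^TT)=\operatorname{tr}s=0$. Up to a constant,

$$
S=\int d^2r\left[\frac{2g\cos^2\beta}{32}\operatorname{tr}(c^{-1}\nabla c)^2+\pi\nu\Gamma N\operatorname{tr}c\right]. \tag{S3}
$$

On the same configurations,

$$
n^TCn=N\,n_0^Tc\,n_0+i\,(\operatorname{Im}\cosh\theta)\,n_0^Ts\,n_0=N\,n_0^Tc\,n_0 .
$$

These are the action and the LDoS operator of a normal film with local conductance $2g\cos^2\beta$.

By Eq. (S1), the massive modes have no bilinear coupling to $w_L$. Eliminating them produces only higher-gradient terms and loop corrections that are independent of $L$. Eliminating the short-scale response to the varying stiffness is the usual conduction problem in a random medium. It replaces $2g\cos^2\beta(\mathbf r)$ by $G$. The normal-state exponents at conductance $G$ then give Eq. (9).

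### C. Self-consistent gap fluctuations

Let $\varphi_i$ and $\varepsilon_i$ be the eigenfunctions and eigenvalues of $h$, and put $\mathcal E=\sqrt{\epsilon^2+\Delta^2}$. For a uniform gap, the right-hand side of the self-consistency equation is

$$
U\sum_i\frac{\Delta\,\varphi_i^2(\mathbf r)}{2\sqrt{\varepsilon_i^2+\Delta^2}}=U\Delta\int_0^\infty\frac{d\epsilon}{\mathcal E}\,\rho_{\mathcal E}(\mathbf r),
$$

where $\rho_{\mathcal E}$ is the normal-state LDoS with Lorentzian broadening $\mathcal E$. Its average gives $1/\lambda=\int d\epsilon/\mathcal E$. We add the linear response to $\delta\Delta$, obtained from Eq. (4) at $E=i\epsilon$, and find

$$
\mathcal K\,\delta\Delta_k=\frac\Delta\nu\int_0^\infty\frac{d\epsilon}{\mathcal E}\,\delta\rho_{\mathcal E,k},\qquad \mathcal K=\int_0^\infty d\epsilon\left[\frac1{\mathcal E}-\frac{2\epsilon^2}{\mathcal E^2(Dk^2+2\mathcal E)}\right].
$$

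With $\epsilon=\Delta\sinh x$ and $y=Dk^2/2\Delta$,

$$
\mathcal K=\int_0^\infty dx\left[\frac{1}{y\cosh x}+\frac{y-1/y}{y+\cosh x}\right].
$$

This evaluates to the function in Eq. (13), in agreement with Ref. [14].

The diffusive correlator of the source is [11]

$$\langle\delta\rho_{\mathcal E}(\mathbf r)\delta\rho_{\mathcal E'}(\mathbf r')\rangle=\pi^{-2}\mathcal P^2(\mathbf r,\mathbf r'),\qquad \mathcal P=(-D\nabla^2+\mathcal E+\mathcal E')^{-1}.$$

The Fourier transform of $\mathcal P^2$ is $(4\pi D)^{-1}\int_0^1dz\,[\mathcal E+\mathcal E'+z(1-z)Dk^2]^{-1}$. Hence

$$
f(k)=\frac{4D\Delta}{\pi g^2}\frac{I(y)}{\mathcal K^2(y)},\qquad I(y)=\int_0^1\!dz\iint_0^\infty\frac{dx\,dx'}{\cosh x+\cosh x'+2yz(1-z)} . \tag{S4}
$$

The representation $K_0(t)=\int_0^\infty e^{-t\cosh x}dx$ brings $I$ to the form in Eq. (13). Since $I(0)=\pi^2/4$ and $\mathcal K(0)=1$, we get $f(0)=\pi D\Delta/g^2$. This is the value found in Ref. [11] without Coulomb repulsion.

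Substituting Eq. (S4) into Eq. (10), with $d^2k/(2\pi)^2=\Delta\,dy/(2\pi D)$, gives Eq. (12). The asymptotic forms of $J$ follow from the values at $y=0$, and from $\mathcal K\simeq\ln y$ and $I\simeq(\ln^3y)/3y$ at large $y$.

So far we have treated $\delta\Delta$ as independent of the states at energy $E$, as in Ref. [11]. To assess this step, note that Eq. (10) is the factorized form of the golden-rule expression

$$
\frac1{\Lambda^2}=\frac{4\pi E^2}{\nu D\zeta^2\mathcal A}\Big\langle\sum_{ij}|\delta\Delta_{ij}|^2\,\delta(\varepsilon_i-\zeta)\,\delta(\varepsilon_j+\zeta)\Big\rangle ,
$$

where $\mathcal A$ is the film area. Power counting at $E\sim\Delta$ gives three types of correction:

1. Connecting $\delta\Delta$ to the states $i,j$ by further diffusion propagators costs extra powers of $1/g$.
2. Exchange contractions at a common point carry the bare coupling $\lambda$ in place of $1/\mathcal K\sim1$.
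3. The part of $\delta\Delta$ correlated over distances below $\ell$ dominates the on-site variance of $\Delta(\mathbf r)$. Its weight in $f(k)$, however, is smaller by $(\ell/\xi_0)^2$, up to logarithms.

We have not calculated these corrections, which affect the value of $\Lambda$. The exponent (14) needs only that $\Lambda$ be finite. The heat mode stays massless because the symmetry of SM B holds in every sample. The modes entering $\delta\Delta$ have damping $\mathcal E\ge\Delta$, so they introduce no new infrared logarithms.

### D. Summation of the leading logarithms

We use the following one-loop results [2,3,15]. Consider the orthogonal sigma model with action $(G/32)\int\operatorname{tr}(c^{-1}\nabla c)^2$, and let $O=n^Tcn/2$ for any null vector $n$. Then $dG/d\ln R=-2/\pi$, and $O^q$ is a scaling operator with anomalous dimension $-2q(q-1)/(\pi G)$ for arbitrary $q$.

Eliminating the scales between $R_1$ and $R_2$ therefore multiplies $O^q$ by $e^{q(q-1)S}$, where $S=\ln[G(R_1)/G(R_2)]$. Equivalently, it replaces $O$ by $WO$, where $\ln W$ is an independent Gaussian variable with mean $-S$ and variance $2S$. We apply this rule in three ranges.

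*Scales $\ell<R<L_\zeta$.* Put $C=B_0\tilde CB_0$ with $B_0=e^{\theta_0\tau_1/2}$. The gradient term is unchanged, and $B_0(E-\Delta\tau_1)B_0=\zeta$. The term containing $\zeta$ is negligible in this range. We have a single orthogonal model with conductance $g$, and $B_0n$ is a null vector. This gives the factor $W_1$.

*Scales $L_\zeta<R<\Lambda$.* The modes $a$ and $b$ are frozen, so $\tilde C=\operatorname{diag}(c_+,c_-)$ in Nambu space. With $O_\pm=n_0^Tc_\pm n_0/2$,

$$
\tfrac12n^TCn=\cosh^2\!\tfrac{\theta_0}2\,O_++\sinh^2\!\tfrac{\theta_0}2\,O_-=\frac E\zeta\big(u^2O_++v^2O_-\big).
$$

In this frame the inhomogeneity enters as $\delta\Delta\,(\Delta+E\tau_1)/\zeta$. Its $\tau_1$ part couples the branches through $\phi_+^Ts\phi_-$. At second order it generates a term bilinear in $c_+$ and $c_-$. The symmetry of SM B fixes the form of this term:

$$
S=\frac g{32}\int d^2r\,\operatorname{tr}\Big[(c_+^{-1}\nabla c_+)^2+(c_-^{-1}\nabla c_-)^2+\Lambda^{-2}\big(c_+c_-^{-1}-1\big)\Big]. \tag{S5}
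$$

Its coefficient follows from matching to Eqs. (S1) and (10), because $\operatorname{tr}(c_+c_-^{-1}-1)\simeq4|w_T|^2$. The coupling has no anomalous dimension, since each $c_\pm$ is an operator with $q=1$. It is negligible for $R\ll\Lambda$, so $O_\pm\to W_\pm O_\pm$ independently.

*Scales $\Lambda<R<L$.* The coupling enforces $c_+=c_-$. The gradient terms add to give the conductance $2g(\Lambda)$, and $O_+=O_-=O$. This gives the factor $W_3$. At $R=L$ the broadening freezes the field at $O=1$.

The product of the three steps is Eq. (15). Changing a matching scale by a factor of order unity changes the $S_j$ by the inverse running conductance, which is beyond leading-logarithm accuracy.

Equation (17) is the binomial expansion of Eq. (15). For Eq. (18), put $z=\frac12\ln(W_+/W_-)$. This variable is Gaussian with zero mean and variance $S_2$. It is independent of $\ln(W_1W_3\sqrt{W_+W_-})$, which is Gaussian with mean $-\Sigma$ and variance $2\Sigma-S_2$.

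### E. The coherence peak

With logarithmic accuracy, the smooth part of $\theta$ obeys the Abrikosov–Gor'kov equation [11,12]

$$
E\sinh\theta-\Delta\cosh\theta+i\Delta\eta\sinh\theta\cosh\theta=0,\qquad \eta=\frac2\Delta\int\frac{d^2k}{(2\pi)^2}\frac{f(k)}{Dk^2}.
$$

The integral runs over $\eta^{1/6}\lesssim k\xi_0\lesssim1$, which gives $\eta\simeq(\ln g)/3g^2$. Near the peak the residual fluctuations have $\overline{|\delta\theta|^2}\sim1/\ln g$. To this accuracy, $G=2g\cos^2\beta$ in Eq. (9).

For $e^\alpha\gg1$ the equation reduces to

$$
(E-\Delta)/\Delta=2e^{-2\theta}-\tfrac i2\eta\,e^\theta .
$$

For $\cos\beta\ne0$, its imaginary part gives $e^{3\alpha}=-8\sin\beta/\eta$. Its real part then gives Eq. (19).

The density of states is $N=(|\sin\beta|/\eta)^{1/3}\cos\beta$, which is maximal at $\sin^2\beta=1/4$. The gap edge corresponds to $\sin^2\beta=1$, that is, $E_g=\Delta(1-\frac32\eta^{2/3})$. Near the edge, $\cos^2\beta\simeq(E-E_g)/(\Delta-E_g)$.
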